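\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{times}
\usepackage{hyperref}

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Mb}{\mathbb{M}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ck}{\mathfrak{C}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the integral test and the repulsion envelope for a Brownian path with limited local time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Kolb and Savov on Brownian motion conditioned to keep its local time at zero below an increasing function $f$ up to time $T$. As $T\to\infty$ the conditioned process converges. The limit is transient, with an explicit description, if $f(t)/t^{3/2}$ is integrable at infinity. Otherwise it is recurrent, and a second integral test gives its repulsion envelope. All of this follows from one two-sided inequality, obtained from the strong Markov property and the density of a Brownian hitting time. The only growth condition is $f(t)=o(\sqrt t)$, so the logarithmic restrictions of the original proof are not needed.
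\end{abstract}

{\renewcommand{\thefootnote}{}\footnotetext{\emph{Mathematics Subject Classification:} Primary 60J55; Secondary 60G17, 60J65.}}

\section{Introduction}

Let $B$ be a standard one-dimensional Brownian motion, $L$ its local time at zero, and $f$ a positive increasing function. This note concerns the behaviour, as $T\to\infty$, of the laws
\[
\Pb_T:=\Pb\big(\,\cdot\mid L_s\le f(s)\text{ for all }s\le T\big).
\]
The problem is due to Benjamini and Berestycki \cite{BB}. They proved that these laws are tight, and that all limit points are transient when
\[
I(f):=\int_1^\infty\frac{f(t)}{t^{3/2}}\,dt
\]
is finite. For $I(f)=\infty$ they conjectured that the limit points are recurrent and that, under them, $L_t$ is of smaller order than $f(t)$ in probability.

Kolb and Savov \cite{KS} showed that $\Pb_T$ converges, identified the limit when $I(f)<\infty$, and proved both conjectures for a class of functions around the critical growth rate. They also described the repulsion envelope, which measures how far the process stays from the constraint. They assume that $f(t)/\sqrt t$ decreases to zero. Their proofs further require it to be $o((\ln t)^{-1/2})$ in the transient case and $o((\ln t)^{-4/5-\epsilon})$ in the recurrent case. Their method is a differential equation for the probability that the inverse local time stays above a curve. Most of the work goes into bounding its error term, uniformly over a family of shifted curves, by a case analysis of the large jumps. The envelope needs further density estimates. Barker \cite{Ba} extended this method to a wide class of Markov processes, again with a logarithmic restriction in the recurrent case.

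We work instead with the Brownian path at a fixed time $t$. We show that, on the time interval $[0,t]$ and uniformly over all $T$ much larger than $t$, the law $\Pb_T$ is close to $\Pb_t$ reweighted by $|B_t|$. The reweighted law is explicit, and the results of \cite{KS} can be read off from it. For every unbounded $f$ with $f(t)=o(\sqrt t)$ we obtain the following.
\begin{itemize}
\item The laws $\Pb_T$ converge in total variation on bounded time intervals. The limit is the transient process of \cite{KS} if $I(f)<\infty$, and it is recurrent if $I(f)=\infty$.
\item The asymptotic law of $L_t$ under the limit is explicit. The criterion of \cite{KS} for the repulsion envelope is an immediate consequence.
\end{itemize}

Several ingredients have earlier sources. The clock, the limit process, the envelope and the relation $\Phi'\sim\kappa\Phi/\sqrt g$ below come from \cite{KS}. By L\'evy's theorem, the conditioning event has the same probability as the event that a Brownian motion stays below $f$. For that problem the test $I(f)<\infty$ goes back to Uchiyama \cite{U} and Novikov \cite{N}, and the associated $h$-transform for suitable curves appears in \cite{SBM}. Denisov, Sakhanenko and Wachtel \cite{DSW} found the asymptotics of the survival probability for boundaries of size $o(\sqrt t)$, for random walks and, in a remark, for Brownian motion. They flatten the boundary and express the answer through a truncated first moment, and our estimate \eqref{eq:beta} is a quantitative Brownian version of their result. The weight $|B_t|$ is central to the theory of penalisations \cite{NRY}. What we add is Lemma \ref{lem:key}, an inequality of boundary Harnack type that is uniform in the horizon $T$, and the deduction of the theorems from it. Apart from standard Brownian facts, the only result we quote is the last exit decomposition \eqref{eq:lastexit}, which does not involve $f$.

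Section \ref{sec:notation} fixes the notation and explains the strategy. Sections \ref{sec:transient} and \ref{sec:recurrent} state the results in the transient and recurrent cases, and Section \ref{sec:estimates} states the estimates behind them. The proofs occupy Sections \ref{sec:proofEst}--\ref{sec:proofRec}.

\section{Notation and Discussion}\label{sec:notation}

\subsection{Basic notation}
Put $\kappa=\sqrt{2/\pi}$. The process $B$ is the coordinate process on $\Cc=C([0,\infty),\mathbb R)$, with natural filtration $(\Fc_t)$, and $\Pb$ is Wiener measure. For probability measures $\mu,\nu$ on $\Cc$ we write
\[
\|\mu-\nu\|_t=\sup_{A\in\Fc_t}|\mu(A)-\nu(A)|=\sup_{A\in\Fc_t}\big(\mu(A)-\nu(A)\big).
\]
This quantity is non-decreasing in $t$. Implicit constants depend only on $f$.

\subsection{The boundary $f$ and its inverse $g$}
Throughout, $f:[0,\infty)\to(0,\infty)$ is continuous, non-decreasing and unbounded, and
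\begin{equation}\label{eq:assumption}
\eps(t):=f(t)/\sqrt t\longrightarrow0\qquad\text{as }t\to\infty.
\end{equation}
This includes all the functions of \cite{KS}: if $f$ increases and $\eps$ decreases, then $f$ is continuous on $(0,\infty)$, and we may set $f(0)=f(0+)$.

Let $g(s)=\inf\{t\ge0:f(t)\ge s\}$. Then $g(s)\le t$ if and only if $s\le f(t)$, and $f(g(s))=s$ for $s\ge f(0)$. In particular $s/\sqrt{g(s)}=\eps(g(s))\to0$. By Fubini's theorem,
\begin{equation}\label{eq:fubini}
\int_{f(1)}^\infty\frac{ds}{\sqrt{g(s)}}=\frac12\int_1^\infty\frac{f(t)-f(1)}{t^{3/2}}\,dt ,
\end{equation}
so the left side is finite exactly when $I(f)<\infty$.

\subsection{Local time and two classical facts}
The local time is normalised so that $|B|-L$ is a martingale. All measures on $\Cc$ considered below are absolutely continuous with respect to $\Pb$ on each $\Fc_t$. Under each of them, $L$ is therefore well defined and continuous, and it grows only at zeros of $B$. Let $\tau_s=\inf\{t:L_t>s\}$, so that $\tau_s\ge t$ if and only if $L_t\le s$. We put $\Gc_h=\Fc_{\tau_h+}$.

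The first fact (see \cite{RY}) is that, for $x>0$,
\begin{equation}\label{eq:hitting}
m_x(r)=\frac{x}{\sqrt{2\pi r^3}}\,e^{-x^2/2r},\qquad r>0,
\end{equation}
is the density both of $\tau_x$ and of the time a Brownian motion started at $\pm x$ needs to reach zero. In particular $m_x*m_y=m_{x+y}$.

For the second fact, let $R$ be a three-dimensional Bessel process from $0$ and $\varpi$ a symmetric random sign, with $B,R,\varpi$ independent. Let $Y^s$ be the path that equals $B$ on $[0,\tau_s]$ and satisfies $Y^s_{\tau_s+r}=\varpi R_r$ for $r\ge0$. Its local time is $L\wedge s$. For every non-negative $\Fc_t$-measurable $F$,
\begin{equation}\label{eq:lastexit}
\Eb\big[F(B)\,|B_t|\big]=\int_0^\infty\Eb\big[F(Y^s);\,\tau_s<t\big]\,ds .
\end{equation}
This is the decomposition of $B$ at its last zero before $t$; see \cite[Theorem 1.1.6, formulae (1.1.40) and (1.1.41)]{NRY}.

\subsection{The conditioning event}
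Let $S=\inf\{t:L_t>f(t)\}$, which is a.s.\ finite by \eqref{eq:assumption}, and let $\sigma=L_S=f(S)$. We put
\[
\Kc_t=\{L_s\le f(s)\text{ for all }s\le t\}=\{S\ge t\},\qquad p(t)=\Pb(\Kc_t).
\]
The constraint fails at time $t$ exactly when some level $s$ satisfies $f(t)<s<L_t$, that is, $\tau_s<t<g(s)$. Hence
\[
\Oc_h:=\{\tau_s\ge g(s)\text{ for all }s\le h\}=\{\sigma\ge h\}=\Kc_{g(h)} .
\]
(In \cite{KS} this event is written with strict inequalities and identified with $\Kc_{g(h)}$. The weak inequalities make the identification exact.) Since $\{\sigma>s\}\subset\{\tau_s\le S\}\subset\{\sigma\ge s\}$, we have
\begin{equation}\label{eq:events}
\{\tau_s\le S\}=\Oc_s=\{\sigma>s\}\quad\text{a.s., for all but countably many }s.
\end{equation}
Following \cite{KS}, set
\[
\phi(h)=\Pb(\Oc_h),\qquad \Phi(h)=\int_0^h\phi(s)\,ds=\Eb[\sigma\wedge h].
\]
Set also $\phi^h_y(v)=\Pb(y+\tau_s\ge g(h+s)\text{ for all }s\le v)$ and $\Phi^h_y(\infty)=\int_0^\infty\phi^h_y(v)\,dv$. Both are non-decreasing in $y$. By the strong Markov property,
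\begin{equation}\label{eq:markov}
\Pb(\Oc_{h+v}\mid\Gc_h)=1_{\Oc_h}\,\phi^h_{\tau_h}(v).
\end{equation}
Note also that for all $h,y>0$,
\begin{equation}\label{eq:support}
\Pb(\Oc_h,\ \tau_h>y)\ge\Pb\big(\tau_{h\wedge f(0)}>y\vee g(h)\big)>0 .
\end{equation}

\subsection{Strategy of the proof}
Define
\[
U(t)=\Eb\big[|B_t|;\Kc_t\big],\qquad d\Mb_t=\frac{|B_t|\,1_{\Kc_t}}{U(t)}\,d\Pb .
\]
We will show that on $\Kc_t$ the conditional probability $\Pb(\Kc_T\mid\Fc_t)$ is almost a constant multiple of $|B_t|$. The constant contains all the dependence on the distant future. It cancels when we normalise, so we never need precise information about it. Thus $\Pb_T$ is close to $\Mb_t$ on $\Fc_t$ for all large $T$ at once, and convergence follows from the Cauchy criterion. The properties of the limit are then those of $\Mb_t$, which \eqref{eq:lastexit} describes exactly.

\section{Transient Case}\label{sec:transient}

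The clock $\Ck_h$ of \cite{KS} is a random variable with density $\phi(s)/\Phi(h)$ on $[0,h]$. When $\Phi(\infty)<\infty$, let $\Ck$ have density $\phi(s)/\Phi(\infty)$ on $[0,\infty)$, and construct a process $Y$ as follows.
\begin{enumerate}
\item Given $\Ck=s$, run $B$ until time $\tau_s$, conditioned on $\{L_u\le f(u)\text{ for all }u\le\tau_s\}$.
\item From then on follow $\varpi R$, independently of the first step.
\end{enumerate}

\begin{theorem}\label{thm:transient}
Suppose that $I(f)<\infty$. Then $\Phi(\infty)<\infty$, the clocks $\Ck_h$ converge in law to $\Ck$, and $\Pb_T$ converges weakly on $\Cc$ to the law $\Qb$ of $Y$. In particular $|B_t|\to\infty$, $\Qb$-a.s.

Moreover, for all $h,y>0$ we have $\Phi^h_y(\infty)<\infty$ and $\Qb(\tau_h<\infty)=\Pb(\Ck>h)$, and
\begin{equation}\label{eq:htransient}
\Qb(A;\ \tau_h<\infty)=\Eb\Big[\frac{\Phi^h_{\tau_h}(\infty)}{\Phi(\infty)};\ A\cap\Oc_h\Big],\qquad A\in\Gc_h .
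\end{equation}
In particular $\Qb(\tau_h\in dy)=\dfrac{\Phi^h_y(\infty)}{\Phi(\infty)}\,\Pb(\tau_h\in dy;\,\Oc_h)$ on $(0,\infty)$.
\end{theorem}

\section{Recurrent Case}\label{sec:recurrent}

\subsection{The limit and its recurrence}

\begin{theorem}\label{thm:recurrent}
Suppose that $I(f)=\infty$. Then $\Pb_T$ converges weakly on $\Cc$ to a probability measure $\Qb$, which is recurrent:
\[
\Qb(B_t=0\text{ for some }t>t_0)=1\qquad\text{for every }t_0>0.
\]
Under $\Qb$ the inverse local time is finite, increasing and pure jump. For each $h>0$, the law of $(\tau_s)_{s\le h}$ under $\Pb_T$ converges in total variation to its law under $\Qb$. There is also a finite non-decreasing function $q_h$ such that
\[
\Qb(A)=\Eb\big[q_h(\tau_h);\,A\cap\Oc_h\big],\qquad A\in\Gc_h .
\]
\end{theorem}

\subsection{The repulsion envelope}
Let $\Dc$ be the set of increasing functions $w:[1,\infty)\to[1,\infty)$ that tend to infinity. The repulsion envelope of \cite{KS} is
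\[
R_g=\Big\{w\in\Dc:\ \lim_{h\to\infty}\Qb\big(\tau_h\ge w(h)g(h)\big)=1\Big\}.
\]

\begin{theorem}\label{thm:repulsion}
Suppose that $I(f)=\infty$. As $h\to\infty$, uniformly in $t\ge g(h)$,
\begin{equation}\label{eq:exact}
\Qb(\tau_h\ge t)=\Qb(L_t\le h)=\exp\Big(-\kappa\int_h^{f(t)}\frac{ds}{\sqrt{g(s)}}\Big)+o(1).
\end{equation}
Consequently, for $w\in\Dc$,
\begin{equation}\label{eq:criterion}
w\in R_g\iff\lim_{h\to\infty}\int_h^{f(w(h)g(h))}\frac{ds}{\sqrt{g(s)}}=0 .
\end{equation}
The envelope is not empty, and $L_t/f(t)\to0$ in $\Qb$-probability.
\end{theorem}

\begin{remark}
Let $f(t)\sim\sqrt t\,(\ln t)^{-\gamma}$ with $0<\gamma<1$. Then $\sqrt{g(s)}\sim s(2\ln s)^\gamma$, and \eqref{eq:exact} gives
\[
\Qb\big(L_t\le f(t)\,e^{-x(\ln t)^\gamma}\big)\longrightarrow e^{-\kappa x},\qquad x\ge0.
\]
The scale $(\ln t)^\gamma$ was predicted in \cite{BB} and confirmed in \cite{KS} for $\gamma>4/5$. On this scale the repulsion is random, with an exponential limit law.
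\end{remark}

\section{Estimates for $\Pb_T$ and $\Pb(\Oc_h)$}\label{sec:estimates}

The results of this section hold whether or not $I(f)$ is finite. The point of the first one is that the same constant appears on both sides.

\begin{lemma}\label{lem:key}
Let $t,u>0$ and $T\ge t+u$. There is a constant $c=c(t,u,T)\in(0,\kappa/\sqrt u\,]$ such that, a.s.\ on $\Kc_t$,
\begin{equation}\label{eq:key}
c\,|B_t|\,e^{-B_t^2/2u}\ \le\ \Pb(\Kc_T\mid\Fc_t)\ \le\ c\,\big(|B_t|+f(t+u)\big).
\end{equation}
\end{lemma}

Under $\Mb_t$ the variable $|B_t|$ is of order $\sqrt t$. If $u$ is a large multiple of $t$ and $t$ is large, the two sides of \eqref{eq:key} therefore nearly agree. This leads to the next two theorems.

\begin{theorem}\label{thm:limit}
There is a probability measure $\Qb$ on $\Cc$ such that $\lim_{T\to\infty}\|\Pb_T-\Qb\|_t=0$ for every $t$. In particular $\Pb_T\to\Qb$ weakly. Furthermore,
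\[
\lim_{t\to\infty}\|\Qb-\Mb_t\|_t=0 .
\]
\end{theorem}

\begin{theorem}\label{thm:asymptotics}
As $h\to\infty$,
\begin{equation}\label{eq:phi}
\phi(h)=\frac{\kappa\,\Phi(h)}{\sqrt{g(h)}}\Big(1+O\big(\eps(g(h))^{2/3}\big)\Big),
\end{equation}
and hence, uniformly in $k\ge h$,
\begin{equation}\label{eq:Phi}
\ln\frac{\Phi(k)}{\Phi(h)}=(1+o(1))\,\kappa\int_h^k\frac{ds}{\sqrt{g(s)}} .
\end{equation}
In particular $\Phi(\infty)<\infty$ if and only if $I(f)<\infty$. Finally,
\begin{equation}\label{eq:lawL}
\lim_{t\to\infty}\ \sup_{h\ge0}\ \Big|\Qb(L_t\le h)-\frac{\Phi(h\wedge f(t))}{\Phi(f(t))}\Big|=0 .
\end{equation}
\end{theorem}

In words, \eqref{eq:lawL} says that under $\Qb$ the local time $L_t$ is asymptotically distributed as the clock $\Ck_{f(t)}$.

\begin{remark}
If $g(h)\ge h^2(\ln h)^{a}$ for large $h$, with $a>6/5$, then the error in $\phi/\Phi$ allowed by \eqref{eq:phi} is integrable. In that case $\Phi(h)$ is asymptotic to a constant times $\exp\big(\kappa\int_{f(1)}^h ds/\sqrt{g(s)}\big)$. This was obtained in \cite{KS} for $a>8/5$.
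\end{remark}

\section{Proofs for Section \ref{sec:estimates}}\label{sec:proofEst}

\begin{proof}[Proof of Lemma \ref{lem:key}]
For $r,\ell\ge0$ let
\[
v(r,\ell)=\Pb\big(\ell+L_{s-r}\le f(s)\text{ for all }s\in[r,T]\big),
\]
which equals $1$ if $r>T$. This is the probability that a path sitting at zero at time $r$, with local time $\ell$, obeys the constraint on $[r,T]$. It is non-increasing in $\ell$. Put
\[
a=f(t+u),\qquad c=\int_u^\infty\frac{v(t+r,a)}{\sqrt{2\pi r^3}}\,dr .
\]
Then $0<c\le\kappa/\sqrt u$, and \eqref{eq:hitting} shows that for every $x>0$,
\begin{equation}\label{eq:sandwich}
c\,x\,e^{-x^2/2u}\le\int_u^\infty m_x(r)\,v(t+r,a)\,dr\le c\,x .
\end{equation}
We work on $\Kc_t\cap\{B_t\ne0\}$, where $L_t\le a$.

For the lower bound, apply the strong Markov property at the first zero after $t$. Until that time $L$ is constant, so the constraint cannot fail. Hence
\[
\Pb(\Kc_T\mid\Fc_t)=\int_0^\infty m_{|B_t|}(r)\,v(t+r,L_t)\,dr\ge\int_u^\infty m_{|B_t|}(r)\,v(t+r,a)\,dr .
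\]

For the upper bound, apply it at $\tau_a\ge t$, when $B=0$ and $L=a$. The delay $\tau_a-t$ is the time needed to reach zero plus the time then needed to collect local time $a-L_t$. Given $\Fc_t$, it therefore has density $m_x$ with $x=|B_t|+a-L_t\le|B_t|+a$. On $\Kc_T$ we have $L_{t+u}\le a$, that is $\tau_a\ge t+u$, and the constraint holds on $[\tau_a,T]$. Hence
\[
\Pb(\Kc_T\mid\Fc_t)\le\int_u^\infty m_x(r)\,v(t+r,a)\,dr .
\]
Both bounds in \eqref{eq:key} now follow from \eqref{eq:sandwich}.
\end{proof}

Next we record what \eqref{eq:lastexit} says about $\Mb_t$. Write $\beta(t)=\sqrt t\,p(t)/U(t)$.

\begin{lemma}\label{lem:M}
For $t>0$ and every non-negative $\Fc_t$-measurable $F$,
\begin{equation}\label{eq:M}
U(t)\,\Eb_{\Mb_t}[F]=\int_0^\infty\Eb\big[F(Y^s);\ s<\sigma\wedge L_t\big]\,ds .
\end{equation}
In particular $U(t)=\Eb[\sigma\wedge L_t]$ is positive and increases to $\Phi(\infty)$, and
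\[
\Mb_t(L_t\le h)=\frac{\Eb[\sigma\wedge L_t\wedge h]}{U(t)},\qquad
\Eb_{\Mb_t}\big[B_t^2\big]\le3t,\qquad \beta(t)\ge\kappa .
\]
\end{lemma}

\begin{proof}
On $\{\tau_s<t\}=\{s<L_t\}$, the path $Y^s$ lies in $\Kc_t$ if and only if $\tau_s\le S$. So \eqref{eq:M} is \eqref{eq:lastexit} applied to $F1_{\Kc_t}$, combined with \eqref{eq:events}. Taking $F=1$ and $F=1_{\{L_t\le h\}}$ gives the formulae for $U(t)$ and $\Mb_t(L_t\le h)$.

By \eqref{eq:M}, the law of $|B_t|$ under $\Mb_t$ is a mixture of the laws of $R_r$ with $0<r\le t$. Now $\Eb[R_r^2]=3r$ and $\Eb[1/R_r]=\kappa/\sqrt r$. Since $p(t)/U(t)=\Eb_{\Mb_t}[1/|B_t|]$, the two inequalities follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Integrating the upper bound in \eqref{eq:key} over $\Kc_t$ gives
\begin{equation}\label{eq:upper}
p(T)\le c\,U(t)\,(1+\eta),\qquad\text{where}\quad \eta=\beta(t)\,\frac{f(t+u)}{\sqrt t} .
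\end{equation}
We first deduce that $\beta$ is bounded. Take $u=t$ and $T=2t$. Since $c\le\kappa/\sqrt t$ and $U(t)\le U(2t)$, assumption \eqref{eq:assumption} yields
\[
\beta(2t)\le\sqrt2\,\kappa\Big(1+\beta(t)\frac{f(2t)}{\sqrt t}\Big)\le2+\frac{\beta(t)}2
\]
for all large $t$. As $\beta(t)\le\sqrt t/U(1)$ for $t\ge1$, it follows that $C_0:=\sup_{t\ge1}\beta(t)$ is finite.

On $\Fc_t$, the density of $\Pb_T$ with respect to $\Pb$ is $\Pb(\Kc_T\mid\Fc_t)/p(T)$. By the lower bound in \eqref{eq:key} and by \eqref{eq:upper}, it is at least
\[
\frac{e^{-B_t^2/2u}}{1+\eta}\cdot\frac{d\Mb_t}{d\Pb}.
\]
The constant $c$ has cancelled. Using Lemma \ref{lem:M}, we obtain for $t\ge1$ and all $T\ge t+u$
\[
\|\Mb_t-\Pb_T\|_t\le\Eb_{\Mb_t}\Big[1-\frac{e^{-B_t^2/2u}}{1+\eta}\Big]
\le\frac{\Eb_{\Mb_t}[B_t^2]}{2u}+\eta\le\frac{3t}{2u}+C_0\,\frac{f(t+u)}{\sqrt t}.
\]
Take $u=\lambda t$, let $t\to\infty$, and then let $\lambda\to\infty$. This shows that
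\[
\delta(t):=\limsup_{T\to\infty}\|\Mb_t-\Pb_T\|_t\longrightarrow0\qquad\text{as }t\to\infty.
\]
For fixed $s$ and every $t\ge s$ we have $\limsup_{T,T'\to\infty}\|\Pb_T-\Pb_{T'}\|_s\le2\delta(t)$, so this upper limit is zero. Thus $\Pb_T$ converges in total variation on each $\Fc_s$. The limits are consistent, so they define a probability measure $\Qb$ on $\Cc$. Convergence on each $\Fc_s$ implies weak convergence for the locally uniform topology. Finally, $\|\Qb-\Mb_t\|_t=\delta(t)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asymptotics}]
For large $T$, put $\theta=\eps(T)^{2/3}$ and apply \eqref{eq:upper} with $t=\theta T$ and $u=T-t$. Here $t\ge(f(0)T)^{2/3}\ge1$, so $\eta\le C_0\,\eps(T)/\sqrt\theta=C_0\theta$. Using $c\le\kappa/\sqrt u$, $U(t)\le U(T)$ and Lemma \ref{lem:M}, we get
\begin{equation}\label{eq:beta}
\kappa\le\beta(T)\le\kappa\,\frac{1+C_0\theta}{\sqrt{1-\theta}}=\kappa+O\big(\eps(T)^{2/3}\big).
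\end{equation}

Next we compare $\sigma\wedge L_t$ with $\sigma\wedge f(t)$. Off $\Kc_t$ both equal $\sigma$, while on $\Kc_t$ we have $L_t\le f(t)$. So for $t\ge1$ and $0\le h\le\infty$,
\begin{equation}\label{eq:compare}
0\le\Phi(h\wedge f(t))-\Eb[\sigma\wedge L_t\wedge h]\le f(t)\,p(t)\le C_0\,\eps(t)\,U(t).
\end{equation}
The case $h=\infty$ gives $\Phi(f(t))=(1+O(\eps(t)))\,U(t)$. Since $\phi(h)=p(g(h))$ and $f(g(h))=h$, this and \eqref{eq:beta} prove \eqref{eq:phi}. Integrating $\phi/\Phi=(\ln\Phi)'$ gives \eqref{eq:Phi}, and \eqref{eq:fubini} then gives the criterion for $\Phi(\infty)<\infty$.

Finally, \eqref{eq:compare} and Lemma \ref{lem:M} show that, uniformly in $h$,
\[
\Mb_t(L_t\le h)=\frac{\Phi(h\wedge f(t))}{\Phi(f(t))}+O(\eps(t)).
\]
By Theorem \ref{thm:limit} this implies \eqref{eq:lawL}.
\end{proof}

\section{Proofs for Section \ref{sec:transient}}\label{sec:proofTrans}

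\begin{proof}[Proof of Theorem \ref{thm:transient}]
By Theorem \ref{thm:asymptotics} we have $\Phi(\infty)<\infty$, so $\Ck_h\to\Ck$ in law. By \eqref{eq:events}, the law $\nu$ of $Y$ is
\begin{equation}\label{eq:Y}
\nu(A)=\frac1{\Phi(\infty)}\int_0^\infty\Pb(Y^s\in A;\ s<\sigma)\,ds .
\end{equation}
Comparing with \eqref{eq:M}, we see that $\nu\ge\frac{U(t)}{\Phi(\infty)}\Mb_t$ on $\Fc_t$. Hence $\|\Mb_t-\nu\|_t\le1-U(t)/\Phi(\infty)\to0$. Theorem \ref{thm:limit} now gives $\|\Qb-\nu\|_t\to0$, so $\Qb=\nu$. Transience follows because $R_r\to\infty$.

The local time of $Y^s$ exceeds $h$ only if $s>h$, and in that case $Y^s$ agrees with $B$ until after time $\tau_h$. So for $A\in\Gc_h$, \eqref{eq:Y} gives
\[
\Qb(A;\ \tau_h<\infty)=\frac1{\Phi(\infty)}\int_h^\infty\Pb(A\cap\Oc_s)\,ds .
\]
For $A=\Cc$ the right side is $\Pb(\Ck>h)$. For general $A$, \eqref{eq:markov} turns it into the right side of \eqref{eq:htransient}. In particular $\Phi^h_{\tau_h}(\infty)<\infty$ a.s.\ on $\Oc_h$. By \eqref{eq:support} and monotonicity, $\Phi^h_y(\infty)$ is finite for every $y$.
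\end{proof}

\section{Proofs for Section \ref{sec:recurrent}}\label{sec:proofRec}

\begin{proof}[Proof of Theorem \ref{thm:recurrent}]
Convergence is part of Theorem \ref{thm:limit}. By Theorem \ref{thm:asymptotics} we have $\Phi(\infty)=\infty$, so \eqref{eq:lawL} gives, for every $h$,
\[
\Qb(\tau_h=\infty)=\lim_{t\to\infty}\Qb(L_t\le h)=\lim_{t\to\infty}\frac{\Phi(h)}{\Phi(f(t))}=0 .
\]
Thus $L_t\to\infty$, $\Qb$-a.s. Since $L$ grows only at zeros of $B$, the zero set is unbounded.

If $A\in\Gc_h$, then $A\cap\{\tau_h<t\}\in\Fc_t$. By Theorem \ref{thm:limit}, for every $t$,
\[
\limsup_{T\to\infty}\ \sup_{A\in\Gc_h}|\Pb_T(A)-\Qb(A)|\le2\,\Qb(\tau_h\ge t),
\]
and the right side tends to zero as $t\to\infty$. So $\Pb_T\to\Qb$ in total variation on $\Gc_h$. In particular $\Qb\ll\Pb$ on $\Gc_h$, and $\tau$ remains increasing and pure jump under $\Qb$.

By \eqref{eq:markov}, for $k>h$ the density of $\Pb_{g(k)}$ on $\Gc_h$ is $1_{\Oc_h}\phi^h_{\tau_h}(k-h)/\phi(k)$. These densities converge in $L^1(\Pb)$, and hence a.s.\ along some sequence $k_n\to\infty$. We may therefore take
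\[
q_h(y)=\liminf_{n\to\infty}\frac{\phi^h_y(k_n-h)}{\phi(k_n)} .
\]
This function is non-decreasing. It is finite by \eqref{eq:support}, since $q_h(\tau_h)1_{\Oc_h}$ is integrable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:repulsion}]
If $t\ge g(h)$, then $f(t)\ge h$, and $t\to\infty$ as $h\to\infty$. By \eqref{eq:lawL} and \eqref{eq:Phi}, uniformly in such $t$,
\[
\Qb(L_t\le h)=\frac{\Phi(h)}{\Phi(f(t))}+o(1)=\exp\Big(-(1+o(1))\,\kappa\int_h^{f(t)}\frac{ds}{\sqrt{g(s)}}\Big)+o(1).
\]
This is \eqref{eq:exact}, because $\sup_{x\ge0}|e^{-(1+\delta)x}-e^{-x}|\to0$ as $\delta\to0$. The choice $t=w(h)g(h)$ gives \eqref{eq:criterion}.

The integral in \eqref{eq:exact} is at most $f(t)/\sqrt{g(h)}$. Fix $n\ge1$. By \eqref{eq:assumption}, this bound tends to zero both when $t=n\,g(h)$ and when $h=f(t)/n$. Hence
\[
\lim_{h\to\infty}\Qb\big(\tau_h\ge n\,g(h)\big)=1,\qquad\lim_{t\to\infty}\Qb\big(L_t\le f(t)/n\big)=1 .
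\]
The second limit says that $L_t/f(t)\to0$ in $\Qb$-probability. Letting $n$ grow slowly enough with $h$ in the first produces an element of $R_g$.
\end{proof}

\end{document}
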